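\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Bd}{\operatorname{Bd}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title{Classification of dimension theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Borel classes of finite-dimensional compacta which satisfy the subspace and countable sum theorems and contain the square. Each of them is defined by upper bounds on cohomological dimensions. Equivalently, it consists of the compacta $X$ with $L\in{\rm AE}(X)$, where $L$ is a simply connected complex. We deduce an axiomatic characterization of the corresponding extraordinary dimensions $\dim_L$ in which no complex is mentioned. We also prove that cohomological dimensions over fields are the only normalized Borel dimension functions obeying the logarithmic law.
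\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The axiomatic approach to dimension goes back to Menger \cite{men} and Alexandroff \cite{al} (see also \cite{sc1}, \cite{eng}). Its theorems single out one function given in advance, usually the covering dimension. Many other functions share the basic properties of $\dim$, however. Among them are the cohomological dimensions $\dim_G$ and \v{S}\v{c}epin's extraordinary dimensions
\[
\dim_L X=\min\{n\geq 0\colon \Sigma^nL\in{\rm AE}(X)\},
\]
which owe their name to an analogy with cohomology theories \cite{sc2}. Chigogidze \cite{chi} characterized each $\dim_L$ axiomatically. One of his axioms prescribes the spaces of dimension zero to be those with $L\in{\rm AE}(X)$, so the complex is part of the data.

The analogy suggests a question of a different kind, the one answered for cohomology by Brown's representability theorem. Which dimension theories exist, and must a dimension theory have a classifying complex? We show that it must, under hypotheses which involve neither homotopy nor homology.

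Let $\cK$ be the class of finite-dimensional metrizable compacta. We call $\cC\subseteq\cK$ a \emph{dimension class} if it satisfies the subspace and countable sum theorems:
\begin{itemize}
\item[(S1)] a compactum which embeds in a member of $\cC$ belongs to $\cC$;
\item[(S2)] if $X\in\cK$ is a countable union of members of $\cC$, then $X\in\cC$.
\end{itemize}
We say that $\cC$ is \emph{Borel} (\emph{analytic}) if for each $n$ its members contained in the cube $I^n$ form a Borel (analytic) subset of the hyperspace $\exp I^n$. By $\sigma$ we denote the Bockstein family, which consists of $\QQ$ and of the groups $\Z/p$, $\Z/p^\infty$, $\Z_{(p)}$ for all primes $p$.

\medskip
{\bf Classification of dimension classes (Theorem \ref{T:class}).} {\em The following conditions are equivalent for a class $\cC\subseteq\cK$ containing the square $I^2$:
\begin{itemize}
\item[(a)] $\cC$ is an analytic dimension class;
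\item[(b)] there is a function $D\colon\sigma\to\{2,3,\dots,\infty\}$ such that $\cC$ consists of all $X\in\cK$ with $\dim_GX\leq D(G)$ for every $G\in\sigma$;
\item[(c)] there is a simply connected countable complex $L$ such that $\cC$ consists of all $X\in\cK$ with $L\in{\rm AE}(X)$.
\end{itemize}}
\medskip

It has long been known that the extension properties of a finite-dimensional compactum with respect to simply connected complexes are governed by its cohomological dimensions \cite{dr2} (see \cite{sc2}, \cite{dy} for the resulting algebra). What is new is that (a) implies the other two conditions.

By a \emph{dimension function} we mean a real-valued topological invariant $d$ of nonempty members of $\cK$ which satisfies two axioms:
\begin{description}
\item[(D1) -- sum axiom] If $X$ is a countable union of nonempty closed subsets $X_i$, then $d(X)=\sup_i d(X_i)$.
\item[(D2) -- measurability axiom] $d$ is a Borel function on each $\exp I^n$.
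\end{description}
Above the level $d(I^2)$ every such function is expressed through cohomological dimensions (Theorem \ref{T:general}). Three special cases deserve separate statements.

\medskip
{\bf Characterization of the extraordinary dimensions (Theorem \ref{T:dimL}).} {\em A function $d\colon\cK\to\{0,1,2,\dots\}$ with $d(\emptyset)=d(I^2)=0$ equals $\dim_L$ for some countable complex $L$ if and only if it is a dimension function satisfying the axioms of Poincar\'e and Hurewicz.}

\medskip
{\bf Dimension theories with the suspension axiom (Theorem \ref{T:stable}).} {\em The dimension functions with $d(\mathrm{pt})=0$ and $d(X\times I)=d(X)+1$ are exactly the functions
\[
d(X)=\sup_{G\in\sigma}(\dim_GX-c_G),\qquad c_G\in[0,\infty],\quad \inf_G c_G=0 .
\]}

{\bf Characterization of dimension over a field (Theorem \ref{T:log}).} {\em The dimension functions with $d(I)=1$ and $d(X\times Y)=d(X)+d(Y)$ are exactly $\dim_{\QQ}$ and the functions $\dim_{\Z/p}$.}
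\medskip

Measurability is used only through the theorem of Kechris, Louveau and Woodin \cite{klw} that analytic $\sigma$-ideals of compact sets are $G_\delta$. For the general theory of such ideals see \cite{sol}, and for $\sigma$-ideals invariant under homeomorphisms of the Hilbert cube see \cite{bmrz}.

The proof runs as follows. The $G_\delta$ property turns approximate solutions of extension problems into exact solutions with image in $\cC$ (Subsection \ref{SS:general}). By Alexander duality, countable unions of pieces of one compactum fill cycles in a range of degrees given by its cohomological dimensions (Subsection \ref{SS:fill}). These two facts show that singular simplices with image in $\cC$ form a complex which is highly connected modulo $p$ (Subsection \ref{SS:sing}). In Section \ref{S:class} localization assembles the information at different primes.

In Section \ref{S:app} we show that the square cannot be replaced by the segment, and that analyticity cannot be replaced by Brouwer's axiom on $\varepsilon$-maps. We do not classify the classes which omit the square, nor classes of infinite-dimensional compacta.

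\section{Preliminaries}\label{S:pre}

Compacta are metrizable and complexes are CW complexes. The relation $L\in{\rm AE}(X)$ says that maps from closed subsets of $X$ into $L$ extend over $X$. Homology is singular and cohomology is \v{C}ech. The Hilbert cube $Q$ carries a metric with convex balls. The letter $\Omega$, with or without indices, always denotes a nonempty convex open subset of $Q$. Such a set is an absolute extensor.

We refer to \cite{dr3}, \cite{kuz} for cohomological dimension. For a compact pair there is a split exact sequence
\[
0\to H^j(X,A)\otimes G\to H^j(X,A;G)\to\operatorname{Tor}(H^{j+1}(X,A),G)\to 0 .
\]
We have $\dim_G(X\times I)=\dim_GX+1$ for $G\neq0$, and $\dim_F(X\times Y)=\dim_FX+\dim_FY$ for a field $F$. By Bockstein's theorem, $\dim_\Pi X\leq\dim_{\Z/p}X$ for every $p$-group $\Pi$, and $\dim_\Pi X\leq\dim_{\Z/p^\infty}X$ if in addition $\Pi$ is divisible. If $\Pi$ is a module over a ring $R\subseteq\QQ$, then $\dim_\Pi X$ is at most the supremum of $\dim_{\QQ}X$ and of the numbers $\dim_{\Z_{(p)}}X$ with $1/p\notin R$.

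\begin{thm}[Bockstein; Dranishnikov \cite{dr1}, \cite{dr3}]\label{T:real}
Let $c,a,b,z$ denote the values of a function on $\sigma$ at $\QQ$, $\Z/p$, $\Z/p^\infty$, $\Z_{(p)}$. For every nonempty compactum $X$ and every prime $p$ the function $G\mapsto\dim_GX$ satisfies
\[
b\leq a\leq b+1,\qquad \max\{a,c\}\leq z\leq\max\{c,b+1\},\qquad b\leq\max\{c,z-1\}.
\]
Conversely, each function $\sigma\to\{1,\dots,m\}$ satisfying these inequalities for all $p$ is realized by a compactum of dimension at most $m$.
\end{thm}

\begin{thm}[\cite{klw}]\label{T:klw}
An analytic $\sigma$-ideal of compact subsets of a compactum is a $G_\delta$-subset of the hyperspace.
\end{thm}

The next statement is classical obstruction theory. Taking for $W'$ the cone over $W$ gives the usual extension criterion, with obstruction groups $H^{j+1}(B,A;\pi_jW)$.

\begin{thm}\label{T:obstr}
Let $(W',W)$ be a $2$-connected pair of simply connected complexes. Let $(B,A)$ be a finite-dimensional compact pair such that $H^j(B,A;\pi_j(W',W))=0$ for all $j\geq3$. If a map $A\to W$ extends to a map $B\to W'$, then it extends to a map $B\to W$.
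\end{thm}

For $i\geq2$ let $M^i(q)=S^{i-1}\cup_qe^i$. For a map $h\colon M^i(q)\to W$ let $[h]\in H_i(W;\Z/q)$ be the image of the class of the top cell.

\begin{thm}[mod $q$ Hurewicz theorem, \cite{nei}]\label{T:hur}
Let $W$ be simply connected, let $i\geq2$, and suppose that $\widetilde H_j(W;\Z/p)=0$ for $j<i$. If $q$ is a power of $p$, then $h\mapsto[h]$ is a bijection from the homotopy classes of maps $M^i(q)\to W$ onto $H_i(W;\Z/q)$.
\end{thm}

For a simply connected complex $W$ and a ring $R\subseteq\QQ$, the localization $W\subseteq W_R$ tensors homotopy and reduced homology groups with $R$. It is natural up to homotopy \cite{hmr}.

Finally, we recall two axioms for a function $d\colon\cK\to\{0,1,2,\dots\}$.
\begin{description}
\item[Poincar\'e's axiom] Each $X$ with $d(X)>0$ is separated by a closed subset on which $d$ takes a smaller value.
\item[Hurewicz's axiom] $d(X)\leq n$ whenever $X$ admits a map into $I^n$ such that $d$ vanishes on all fibers.
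\end{description}

\begin{thm}[\cite{chi}, Theorem 5.3]\label{T:chi}
Let $L$ be a simply connected countable complex. Then $\dim_L$ is the only function $\cK\to\{0,1,2,\dots\}$ which is monotone on closed subspaces, satisfies these two axioms, and vanishes exactly on the spaces $X$ with $L\in{\rm AE}(X)$.
\end{thm}

In \cite{chi} the domain is the larger class of compacta with finite $\dim_L$. The proof that $d(X)=\dim_LX$ evaluates $d$ only on closed subspaces of $X$, so it applies to $\cK$.

\section{Small compacta}\label{S:small}

Throughout this section $\cC$ is an analytic dimension class and $X_0\in\cC$ is a compactum containing $I^2$. Let $X$ be the product of $X_0$ and a convergent sequence. Then $X\in\cC$, and $X$ has the same cohomological dimensions as $X_0$. Put
\[
c=\dim_{\QQ}X,\qquad a_p=\dim_{\Z/p}X,\qquad b_p=\dim_{\Z/p^\infty}X .
\]
All these numbers are at least $2$. By Theorem \ref{T:real}, every prime $p$ is of exactly one of the following kinds:
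\begin{itemize}
\item[] \emph{regular}, if $a_p=b_p=\dim_{\Z_{(p)}}X=c$;
\item[] \emph{deficient}, if $a_p=b_p+1$;
\item[] \emph{exceptional}, if $a_p=b_p<\dim_{\Z_{(p)}}X$.
\end{itemize}
Let $R\subseteq\QQ$ be obtained from $\Z$ by inverting all primes which are not regular. We fix an integer $n\geq2\dim X+1$.

A compactum is called \emph{small} if it belongs to $\cC$ and its dimension is at most $\dim X$. Closed subsets of small compacta are small. So is every compactum which is a countable union of small ones.

\subsection{General observations}\label{SS:general}

\begin{lem}\label{L:basic}
\begin{itemize}
\item[(i)] The small subsets of $Q$ form the intersection of a sequence of open sets $\cU_m\subseteq\exp Q$, $m\geq0$. For each $m$, every small $K\subseteq Q$ has a closed neighbourhood all of whose closed subsets lie in $\cU_m$.
\item[(ii)] Let $(B,A)$ be a compact pair such that $B\setminus A$ is a countable union of small compacta. Every map $g\colon B\to Q$ with $g(A)$ small can be approximated, relative to $A$, by maps with small image.
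\end{itemize}
\end{lem}

\begin{proof}
(i) A compactum $K\subseteq Q$ is small if and only if $\dim K\leq\dim X$ and some $\varphi\in C(Q,I^n)$ is injective on $K$ and has $\varphi(K)\in\cC$. This is an analytic condition, so Theorem \ref{T:klw} applies. If the last assertion failed, a sequence of closed sets outside $\cU_m$ would converge to a closed subset of $K$. That subset is small and hence lies in the open set $\cU_m$, a contradiction.

(ii) By general position in $Q$, the map $g$ is approximated, relative to $A$, by maps which are injective on $B\setminus A$. Their images are small.
\end{proof}

\begin{defin}\label{D:problem}
A \emph{problem} is a quadruple $(B,A,f,\Omega)$, where $(B,A)$ is a compact pair and $f\colon A\to\Omega$ has small image. A \emph{solution} is an extension $B\to\Omega$ of $f$ with small image.

Let $N\subseteq\Omega$ be open and let $\delta>0$. An \emph{$(N,\delta)$-reduction} of the problem consists of
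\begin{itemize}
\item[(1)] a finite closed cover $B=B'\cup\bigcup_tB_t$ such that $A\subseteq B'$ and $B_s\cap B_t\subseteq B'$ for $s\neq t$;
\item[(2)] an extension $f'\colon B'\to\Omega$ of $f$ with small image;
\item[(3)] sets $\Omega_t\subseteq N$ of diameter less than $\delta$ such that $f'(B_t\cap B')\subseteq\Omega_t$.
\end{itemize}
The problems $(B_t,B_t\cap B',f',\Omega_t)$ are called \emph{residual}.
\end{defin}

\begin{lem}\label{L:iter}
Let $\mathcal P$ be a family of problems. Suppose that for each $(B,A,f,\Omega)\in\mathcal P$ there is a small $K\subseteq\Omega$ with the following property: for every open $N$ with $K\subseteq N\subseteq\Omega$ and every $\delta>0$, the problem has an $(N,\delta)$-reduction whose residual problems lie in $\mathcal P$. Then every problem in $\mathcal P$ has a solution.
\end{lem}

\begin{proof}
Fix $(B,A,f,\Omega)\in\mathcal P$. We construct closed sets $A=A_0\subseteq A_1\subseteq\cdots$ and successive extensions $f_m\colon A_m\to\Omega$ of $f$ with small images. Along with them we construct finite families of problems $(B_t,B_t\cap A_m,f_m,\Omega_t)\in\mathcal P$, $t\in J_m$, such that the sets $B_t\setminus A_m$ partition $B\setminus A_m$. For $m=0$ the family consists of the given problem.

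Suppose that stage $m$ is done. For $t\in J_m$ let $K_t\subseteq\Omega_t$ be given by the hypothesis. The union of these sets is small. By Lemma \ref{L:basic}(i) there are open sets $N_t$ with $K_t\subseteq N_t\subseteq\Cl N_t\subseteq\Omega_t$ such that all closed subsets of $F_m=\bigcup_{t\in J_m}\Cl N_t$ lie in $\cU_m$. For each $t$ take an $(N_t,2^{-m})$-reduction as in the hypothesis. The partial extensions combine into $f_{m+1}$, and the residual problems form the next family. Note that $F_{m+1}\subseteq F_m$, so the compactum $Z=\bigcap_mF_m$ is small.

Extend $f_m$ to a map $g_m\colon B\to\Omega$ with $g_m(B_t)\subseteq\Omega_t$ for $t\in J_m$. For $k\geq m$ the map $g_k$ agrees with $g_m$ on $A_m$ and sends each $B_t$, $t\in J_m$, into $\Omega_t$. Hence the maps $g_m$ converge uniformly to a map $g$ extending every $f_m$. A point lying in no $A_m$ is sent by $g$ into $Z$. Thus $g(B)\subseteq Z\cup\bigcup_mf_m(A_m)\subseteq\Omega$, and $g(B)$ is small.
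\end{proof}

\subsection{Filling cycles}\label{SS:fill}

We use a form of the duality between compacta and their complements which is familiar from the intersection theory of compacta \cite{drs}.

\begin{lem}\label{L:T}
There is a set $T\subseteq S^n$ such that $S^n\setminus T$ is a countable union of small compacta and $\dim(X\times T)\leq n-1$.
\end{lem}

\begin{proof}
Embed $X$ in some $\RR^l$. Choose linear coordinates on $\RR^l\times\RR^n$, any $n$ of which are independent on $\{0\}\times\RR^n$. The set $\nu$ of points with at most $n-1$ rational coordinates is a N\"obeling space of dimension $n-1$. Its complement is the union of the graphs of countably many affine maps $e_k\colon\RR^l\to\RR^n$.

Embeddings form a dense $G_\delta$-subset of $C(X,\RR^n)$. So there is a map $e\colon X\to\RR^n$ for which all the maps $e+e_k|X$ are embeddings. Let
\[
T=\RR^n\setminus\bigcup_k(e+e_k)(X)\subseteq S^n .
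\]
Then $(x,t)\mapsto(x,t-e(x))$ embeds $X\times T$ in $\nu$.
\end{proof}

Fix such a set $T$. Let $\cG_j$ be the class of abelian groups $G$ such that $H^k(T';G)=0$ for all $T'\subseteq T$ and all $k\geq n-j$. Clearly $\cG_{j+1}\subseteq\cG_j$, and $\cG_j$ is closed under direct summands and extensions. The coefficient sequence also shows that $G/G'\in\cG_{j+1}$ if $G\in\cG_{j+1}$ and $G'\in\cG_j$.

We write $\widehat\Z_p$ and $\widehat\QQ_p$ for the $p$-adic integers and numbers, and put
\[
\widehat R=\QQ\times\prod_{p\text{ regular}}\widehat\Z_p .
\]
This ring is faithfully flat over $R$.

\begin{lem}\label{L:groups}
\begin{itemize}
\item[(i)] $\Z/p\in\cG_{a_p}$ for every $p$, and every vector space over $\QQ$ lies in $\cG_c$.
\item[(ii)] $\Z/p^\infty\in\cG_{a_p+1}$ for every exceptional $p$.
\item[(iii)] $G\otimes\widehat R\in\cG_c$ for every abelian group $G$.
\end{itemize}
\end{lem}

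\begin{proof}
Let $A\subseteq X$ be closed. The projection $X\times T'\to T'$ is proper, and a complex of abelian groups is quasi-isomorphic to its cohomology. Proper base change therefore gives the K\"unneth formula
\[
H^m((X,A)\times T';G)\cong\bigoplus_jH^{m-j}(T';H^j(X,A;G)).
\]
The left side vanishes for $m\geq n$. Hence every direct summand of $H^j(X,A;G)$, and so every direct summand of $H^j(X,A)\otimes G$, lies in $\cG_j$. This proves (i).

We need one algebraic remark. If $H\otimes\Z/p^\infty\neq0$, then its character group $\Hom(H,\widehat\Z_p)$ is nonzero. Consequently $\widehat\Z_p$ is a direct summand of the $\widehat\Z_p$-module $H\otimes\widehat\Z_p$.

(ii) Let $b=a_p=b_p$. All groups $H^{b+1}(X,A)$ are $p$-divisible. If one of them has $p$-torsion, it has a summand $\Z/p^\infty$ and we are done. Suppose that none has. Then $c>b$, since otherwise $\dim_{\Z_{(p)}}X=b+1$ and some $H^{b+1}(X,A)\otimes\Z_{(p)}$ would be a nonzero torsion group. Moreover, $H^b(X,A)\otimes\Z/p^\infty=H^b(X,A;\Z/p^\infty)\neq0$ for some $A$. Thus $\widehat\Z_p\in\cG_b$ and $\widehat\QQ_p\in\cG_{b+1}$. Their quotient $\Z/p^\infty$ lies in $\cG_{b+1}$.

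(iii) For each regular $p$ choose a closed $A_p\subseteq X_0$ with $H^c(X_0,A_p;\Z/p^\infty)\neq0$. The group $H^{c+1}(X_0,A_p)$ has no $p$-torsion, so $H^c(X_0,A_p)\otimes\Z/p^\infty\neq0$. There is a closed $A\subseteq X$ whose complement is the disjoint sum of the spaces $X_0\setminus A_p$. Then $H^c(X,A)\otimes\Z/p^\infty\neq0$ for all regular $p$.

By the remark, the group $G'=\bigoplus_{p\text{ regular}}G\otimes\widehat\Z_p$ is a summand of $H^c(X,A)\otimes G'$. So $G'\in\cG_c$. Since $\widehat R/\bigoplus\widehat\Z_p$ is a vector space over $\QQ$, the group $G'$ embeds in $G\otimes\widehat R$ with quotient a vector space over $\QQ$. It remains to apply (i).
\end{proof}

\begin{pro}\label{P:fill}
Let $K\subseteq\Omega$ be small and let $i\geq1$.
\begin{itemize}
\item[(i)] Suppose that either $G=\Z/p$ and $i<a_p$, or $G=\Z/p^\infty$ with $p$ exceptional and $i=a_p$. For each $\xi\in H_i(K;G)$ there is a small $K'$, $K\subseteq K'\subseteq\Omega$, such that $\xi$ vanishes in every neighbourhood of $K'$.
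\item[(ii)] If $i<c$, then there is a small $K'$, $K\subseteq K'\subseteq\Omega$, such that the restriction $H^i(K';\Pi)\to H^i(K;\Pi)$ is zero for every $R$-module $\Pi$.
\end{itemize}
\end{pro}

\begin{proof}
Embed $K$ in $S^n$. It suffices to find $K'$ in $S^n$. Indeed, by Lemma \ref{L:basic}(ii) the inclusion of $K$ in $\Omega$ then extends to a map $K'\to\Omega$ with small image, and this image has the required property. For (i) one uses that a map of $K'$ into an open subset of $Q$ extends to a neighbourhood of $K'$ in $S^n$.

Put $U=S^n\setminus K$ and $k=n-i-1$. In all cases $i<\dim X$, so $k\geq1$. Let $u$ be a $k$-dimensional cohomology class of $U$ with coefficients in a group from $\cG_{i+1}$. Then $u$ vanishes on $U\cap T$. By tautness it vanishes on an open set $U'$ with $U\cap T\subseteq U'\subseteq U$. The compactum $K'=S^n\setminus U'$ lies in $K\cup(S^n\setminus T)$ and is therefore small. It remains to choose $u$.

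(i) For open $O\supseteq K$, Alexander duality identifies $H_i(O;G)$ with $H^k(S^n\setminus O;G)$, naturally in $O$. The images of $\xi$ thus form a compatible system of classes on the compact subsets of $U$. By Milnor's exact sequence this system comes from a class $u\in H^k(U;G)$. We have $G\in\cG_{i+1}$ by Lemma \ref{L:groups}. If $O\supseteq K'$, then $u$ vanishes on $S^n\setminus O$, so $\xi$ vanishes in $O$.

(ii) Let $G$ be the group of singular $k$-chains of $U$ modulo boundaries. Let $u\in H^k(U;G\otimes\widehat R)$ be the class of the cocycle $x\mapsto x\otimes1$. By Lemma \ref{L:groups}(iii) its coefficient group lies in $\cG_{i+1}$. For an $R$-module $\Pi$, pairing with $u$ is the composition
\[
H_k(U;\Pi)\subseteq G\otimes\Pi\longrightarrow G\otimes\Pi\otimes\widehat R,
\]
which is injective by faithful flatness. Since $u|U'=0$, the homomorphism $H_k(U';\Pi)\to H_k(U;\Pi)$ is zero. By Alexander duality it is the restriction in question.
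\end{proof}

The next proof uses the cell-attaching argument customary for Hurewicz theorems in pro-homotopy theory (cf.\ \cite{am}).

\begin{pro}\label{P:conn}
For every small $K\subseteq\Omega$ there is a small $K'$, $K\subseteq K'\subseteq\Omega$, with the following property. For each open $N\supseteq K'$, the inclusion $K\to N$ factors up to homotopy through a simply connected complex $P$ with $\widetilde H_j(P;R)=0$ for all $j<c$.
\end{pro}

\begin{proof}
We prove this with $j\leq i$ in place of $j<c$, by induction on $i=1,\dots,c-1$.

Let $i=1$. Embed $K$ in the interior of $I^n$. Take a locally finite rectilinear triangulation of $I^n\setminus K$, and let $Z$ be the union of $K$ and its $2$-skeleton. Since $I^2$ is small, so is $Z$. Extend the inclusion of $K$ to a map $Z\to\Omega$ with small image $K'$. Now $Z$ is the intersection of a decreasing sequence of compact polyhedra, each obtained from $I^n$ by deleting finitely many open simplices of dimension at least $3$. These polyhedra are simply connected, and the map $Z\to N$ extends over one of them.

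Let $i\geq2$. Choose small sets $K\subseteq K_1\subseteq K_2\subseteq K'\subseteq\Omega$. The first and third inclusions are given by the inductive hypothesis, and the second by Proposition \ref{P:fill}(ii). Given $N$, factor $K_2\to N$ through a complex $P_2$ as in the inductive hypothesis. This factorization extends to a neighbourhood $N_2\subseteq N$ of $K_2$.

Put $\Pi=H_i(P_2;R)$. The fundamental class in $H^i(P_2;\Pi)$ pulls back to zero on $K_1$, hence on an open neighbourhood $N_1\subseteq N_2$ of $K_1$. Factor $K\to N_1$ through a complex $P_1$ as in the inductive hypothesis. The composition $P_1\to N_1\to P_2$ is zero on $H_i(\,\cdot\,;R)$. By the Hurewicz theorem it is zero on $\pi_i\otimes R$. Attach $(i+1)$-cells to $P_1$ so as to kill the kernel of $\pi_iP_1\to\pi_iP_2$. The resulting complex $P$ maps to $P_2$ and has $\pi_jP\otimes R=0$ for $j\leq i$.
\end{proof}

\subsection{Singular simplices with small images}\label{SS:sing}

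For an open $U\subseteq Q$ let $S(U)$ be the geometric realization of the singular complex of $U$, and let $\ev\colon S(U)\to U$ be the evaluation map. Let $E(U)\subseteq S(U)$ be the subcomplex of singular simplices with small image. It is the directed union of the singular complexes of the small sets $K\subseteq U$. In particular $H_*(E(U);G)=\varinjlim H_*(K;G)$, and $\ev$ sends compact subsets of $E(U)$ onto small sets.

\begin{lem}\label{L:E}
\begin{itemize}
\item[(i)] $E(\Omega)$ is simply connected, and each pair $(S(U),E(U))$ is $1$-connected.
\item[(ii)] Let $i\geq2$ and suppose that $\widetilde H_j(E(\Omega);G)=0$ for all $j<i$ and all $\Omega$. Then $H_j(S(U),E(U);G)=0$ for all $j\leq i$ and all $U$. Moreover, for each $\delta>0$, every element of the kernel of $H_i(E(U);G)\to H_i(U;G)$ is a finite sum of classes coming from groups $H_i(E(\Omega_t);G)$, where the sets $\Omega_t\subseteq U$ have diameter less than $\delta$.
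\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from Lemma \ref{L:basic}(ii), applied to arcs and discs.

(ii) The groups $h_j(U)=H_j(S(U),E(U);G)$ commute with increasing unions. They have Mayer--Vietoris sequences, because subdivision preserves simplices with small image. Also $h_j(\Omega)=\widetilde H_{j-1}(E(\Omega);G)$. Intersections of convex sets are convex, so induction on the number of sets shows that $h_j$ vanishes on finite unions of convex open sets for $j\leq i$. Hence it vanishes on all open sets. Therefore $h_{i+1}(U_1)\oplus h_{i+1}(U_2)\to h_{i+1}(U_1\cup U_2)$ is always onto. So $h_{i+1}(U)$ is generated by the images of the groups $h_{i+1}(\Omega_t)$, for any cover of $U$ by convex open subsets. Now apply the boundary homomorphism.
\end{proof}

\begin{lem}\label{L:cones}
Let $i\geq2$ and suppose that $\widetilde H_j(E(\Omega);\Z/p)=0$ for all $j<i$ and all $\Omega$. Let $q$ be a power of $p$, let $N\subseteq\Omega$ be open, and let $\delta>0$. Suppose that $h\colon M^i(q)\to E(N)$ satisfies $[\ev\circ h]=0$ in $H_i(N;\Z/q)$. Then there are finitely many cellular maps $h_t\colon M^i(q)\to E(\Omega_t)$, with $\Omega_t\subseteq N$ of diameter less than $\delta$, such that $h$ is null-homotopic in the complex $W$ obtained from $E(\Omega)$ by attaching cones along the maps $h_t$.
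\end{lem}

\begin{proof}
The homology hypothesis also holds with coefficients $\Z/q$. By Lemma \ref{L:E}(ii) and Theorem \ref{T:hur} we can write $[h]=\sum_t[h_t]$ with $h_t$ as stated. The complex $W$ is simply connected, $\widetilde H_j(W;\Z/p)=0$ for $j<i$, and $[h]=0$ in $W$. Apply Theorem \ref{T:hur} to $W$.
\end{proof}

We shall use the following construction, called \emph{cutting the cones}. Let $W$ be obtained from a subcomplex $W_0\subseteq S(\Omega)$ by attaching cones along maps $h_t\colon M_t\to W_0$, and let $g\colon B\to W$ be a map of a compactum. Cut each cone at half height. Let $B_t$ be the preimages of the closed halves containing the vertices; only finitely many are nonempty. Let $B'$ be the preimage of the union of $W_0$ and the other closed halves. That union retracts onto $W_0$ along the cone lines, by a map $r$. Put $f'=\ev\circ r\circ g|B'$. On $B_t\cap B'$ this map has the form $\ev\circ h_t\circ\varphi_t$, where $\varphi_t$ takes values in $M_t$.

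\begin{pro}\label{P:acyclic}
$\widetilde H_i(E(\Omega);\Z/p)=0$ for every prime $p$ and all $i<a_p$.
\end{pro}

\begin{proof}
For $i\leq1$ this follows from Lemma \ref{L:E}(i). Let $2\leq i<a_p$, and assume the statement in lower degrees for all $\Omega$. Put $M=M^i(p)$. Let $\mathcal P$ consist of the problems $(B,A,f,\Omega)$ in which $f=\ev\circ h\circ\varphi$ for some $\varphi\colon A\to M$ and $h\colon M\to E(\Omega)$. We check the hypothesis of Lemma \ref{L:iter}.

The map $h$ lands in the singular complex of a small set $K\subseteq\Omega$. Apply Proposition \ref{P:fill}(i) to $[\ev\circ h]\in H_i(K;\Z/p)$, and let $K'$ be the resulting set. For open $N$ with $K'\subseteq N\subseteq\Omega$ and for $\delta>0$, Lemma \ref{L:cones} gives a complex $W$ in which $h$ is null-homotopic. Hence $h\circ\varphi$ extends to a map $B\to W$. Cutting the cones gives an $(N,\delta)$-reduction with residual problems in $\mathcal P$.

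So all problems in $\mathcal P$ have solutions. Take for $B$ the cone over $A=M$. We find that for every $h\colon M\to E(\Omega)$ the map $\ev\circ h$ is null-homotopic in a small subset of $\Omega$. Thus $[h]=0$. By Theorem \ref{T:hur}, every element of $H_i(E(\Omega);\Z/p)$ has the form $[h]$.
\end{proof}

For exceptional primes we can go one degree further, provided that the domain is restricted.

\begin{pro}\label{P:exc}
Let $p$ be exceptional and put $i=a_p$. Suppose that $B\in\cK$, $\dim_{\Z/p}B\leq i$, and $f=\ev\circ h\circ\varphi$, where $\varphi\colon A\to M^i(q)$, $h\colon M^i(q)\to E(\Omega)$ and $q$ is a power of $p$. Then the problem $(B,A,f,\Omega)$ has a solution.
\end{pro}

\begin{proof}
Let $\mathcal P$ be the family of all such problems, with $q$ varying. Choose $K$ as in the previous proof. Apply Proposition \ref{P:fill}(i) to the image of $[\ev\circ h]$ in $H_i(K;\Z/p^\infty)$, and let $K'$ be the resulting set.

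Let $N$ be open, $K'\subseteq N\subseteq\Omega$, and let $\delta>0$. There is a power $q'>q$ of $p$ such that the inclusion $\Z/q\to\Z/q'$ sends $[\ev\circ h]$ to zero in $H_i(N;\Z/q')$. Let $\rho\colon M^i(q')\to M^i(q)$ be the identity on $S^{i-1}$ and of degree $q'/q$ on the top cell. Then $[\ev\circ h\circ\rho]=0$ in $H_i(N;\Z/q')$. By Proposition \ref{P:acyclic} and Lemma \ref{L:cones}, the map $h\circ\rho$ is null-homotopic in a complex $W$ as in that lemma. So $h$ extends to a map $C_\rho\to W$ of the mapping cone of $\rho$.

The complex $C_\rho$ is simply connected, and its only nonzero reduced homology group is $H_i(C_\rho)=\Z/(q'/q)$. Its homotopy groups are therefore $p$-groups which vanish below degree $i$. By Theorem \ref{T:obstr}, $\varphi$ extends to a map $B\to C_\rho$. Thus $h\circ\varphi$ extends to a map $B\to W$. Cutting the cones gives an $(N,\delta)$-reduction with residual problems in $\mathcal P$, and Lemma \ref{L:iter} applies.
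\end{proof}

\section{Classification of dimension classes}\label{S:class}

\subsection{Comparison of compacta}

We keep the notation of Section \ref{S:small}.

\begin{lem}\label{L:step}
Let $(B,A,f,\Omega)$ be a problem with $B\in\cK$ and $\dim_GB\leq\dim_GX$ for all $G\in\sigma$. Then there is a small $K'\subseteq\Omega$ with the following property. For every open $N$ with $K'\subseteq N\subseteq\Omega$ there are a small $K''\subseteq\Omega$ and an extension $B\to N\cup K''$ of $f$.
\end{lem}

\begin{proof}
Let $K'$ be given by Proposition \ref{P:conn} for $K=f(A)$, and fix $N$. Put $W_0=S(N)\cup E(\Omega)\subseteq S(\Omega)$. Let $W$ be obtained from $W_0$ by attaching a cone along every cellular map $M^{a_p}(q)\to E(\Omega)$, for all exceptional $p$ and all powers $q$ of $p$. Since $S(N)\cap E(\Omega)=E(N)$, Lemma \ref{L:E}(i) shows that $W$ is simply connected.

{\em Homology of $W$.} By Proposition \ref{P:acyclic}, Lemma \ref{L:E}(ii) and excision, the homology of $(W_0,E(\Omega))$ with coefficients $\Z/p$ or $\Z/p^\infty$ vanishes in degrees $\leq a_p$. The cones for other primes do not change homology with these coefficients. The cones for $p$ change homology mod $p$ only in degrees $\geq a_p$. Hence
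\begin{equation}\label{E:modp}
\widetilde H_j(W;\Z/p)=0\qquad\text{for all $p$ and all $j<a_p$.}
\end{equation}
Let $p$ be exceptional and put $a=a_p$. We have $H_{a-1}(M^a(q);\Z/p^\infty)=0$, so the homomorphism $H_a(E(\Omega);\Z/p^\infty)\to H_a(W;\Z/p^\infty)$ is onto. It is also zero, because by Theorem \ref{T:hur} every class in $H_a(E(\Omega);\Z/q)$ has been coned off. Together with \eqref{E:modp} this gives
\[
\widetilde H_j(W;\Z/p^\infty)=0\qquad\text{for all non-regular $p$ and all $j\leq b_p$.}
\]
If $p$ is deficient, then $H_{b_p}(W;\Z/p)=0$, and so $H_{b_p+1}(W;\Z/p^\infty)$ is divisible.

{\em The pair $(W_R,W)$.} This use of a localization pair is borrowed from the Hurewicz theorems of extension theory \cite{dy}. We have
\[
H_j(W_R,W)\cong\widetilde H_j(W;R/\Z)=\bigoplus_{p\text{ non-regular}}\widetilde H_j(W;\Z/p^\infty).
\]
As $b_p\geq2$, the pair is $2$-connected. Apply the relative Hurewicz theorem after localizing at each prime. It shows that $\pi_j(W_R,W)$ is a torsion group whose $p$-component is zero if $p$ is regular or $j\leq b_p$, and is divisible if $p$ is deficient and $j=b_p+1$. In all remaining cases $j>a_p$. The assumptions on $B$ now give
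\begin{equation}\label{E:van}
H^j(B,A;\pi_j(W_R,W))=0\qquad\text{for all $j\geq3$.}
\end{equation}

{\em Extension.} By the choice of $K'$ there is a map $\varphi\colon A\to S(N)$ which factors through a complex $P$ as in Proposition \ref{P:conn}, and for which $\ev\circ\varphi$ is homotopic to $f$ in $N$. As a map into $W_R$, it factors up to homotopy through $P_R$. The complex $P_R$ is $(c-1)$-connected and its homotopy groups are $R$-modules. Also $\dim_\Pi B\leq c$ for every $R$-module $\Pi$. Hence $\varphi$ extends to a map $B\to W_R$. By \eqref{E:van} and Theorem \ref{T:obstr}, it extends to a map $B\to W$.

Cut the cones. On each piece $B_t$ we get a problem with target $\Omega$ to which Proposition \ref{P:exc} applies. Their solutions, together with $f'$, form an extension $g\colon B\to N\cup K''$ of $\ev\circ\varphi$, where $K''\subseteq\Omega$ is small. Finally, by the homotopy extension theorem for maps into $N$, we can alter $g$ on a compact neighbourhood of $A$ in $g^{-1}(N)$ so that it extends $f$ and still takes values in $N\cup K''$.
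\end{proof}

\begin{thm}\label{T:comp}
Let $\cC$ be an analytic dimension class containing $I^2$. If $X_0\in\cC$, $Y\in\cK$ and $\dim_GY\leq\dim_GX_0$ for all $G\in\sigma$, then $Y\in\cC$.
\end{thm}

\begin{proof}
We may assume that $X_0$ contains $I^2$. We prove by induction on $\dim Y$ that $Y$ is small. The empty space is small, so we may assume that all closed subsets of $Y$ of dimension less than $\dim Y$ are small.

{\em Claim.} Let $A\subseteq B\subseteq Y$ be closed, let $N\subseteq\Omega$ be open, and let $\delta>0$. Suppose that $g\colon B\to\Omega$ has $g(A)$ small and $g(\Cl(B\setminus A))\subseteq N$. Then $(B,A,g|A,\Omega)$ has an $(N,\delta)$-reduction in which $f'$ is $\delta$-close to $g$ and $g(B_t)\subseteq\Omega_t$.

Indeed, cover $\Cl(B\setminus A)$ by open subsets $O_1,\dots,O_k$ of $B$ such that $\dim\Bd O_t<\dim Y$ and $g(\Cl O_t)\subseteq\Omega_t$, where $\Omega_t\subseteq N$ has diameter less than $\delta$. Put
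\[
B'=A\cup\bigcup_t\Bd O_t,\qquad B_t=\Cl O_t\setminus\bigcup_{s<t}O_s .
\]
The sets $\Bd O_t$ are small. So we may take for $f'$ a sufficiently close approximation to $g|B'$ given by Lemma \ref{L:basic}(ii). This proves the Claim.

Let $\mathcal P$ be the family of all problems $(B,A,f,\Omega)$ with $B$ closed in $Y$. For such a problem take $K'$ from Lemma \ref{L:step}. Given an open $N$ with $K'\subseteq N\subseteq\Omega$, choose an open $N_1\supseteq K'$ with $\Cl N_1\subseteq N$. Then $f$ extends to a map $g\colon B\to N_1\cup K''$ with $K''$ small. Apply the Claim to $g$, with $A\cup g^{-1}(K'')$ in place of $A$. For each $\delta$ we obtain an $(N,\delta)$-reduction of the original problem, with residual problems in $\mathcal P$. By Lemma \ref{L:iter}, every problem in $\mathcal P$ has a solution.

Now let $g\colon Y\to Q$ be arbitrary. Apply the Claim with $B=Y$, $A=\emptyset$ and $N=\Omega=Q$, and solve the residual problems. The result is a map with small image which is $\delta$-close to $g$. So maps with small image are dense in $C(Y,Q)$. By Lemma \ref{L:basic}(i) they form a $G_\delta$-set. Embeddings also form a dense $G_\delta$-set, so some embedding of $Y$ has small image.
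\end{proof}

\subsection{The classification}

\begin{thm}\label{T:class}
The following conditions are equivalent for a class $\cC\subseteq\cK$ containing $I^2$:
\begin{itemize}
\item[(a)] $\cC$ is an analytic dimension class;
\item[(b)] there is a function $D\colon\sigma\to\{2,3,\dots,\infty\}$ such that $\cC$ consists of all $X\in\cK$ with $\dim_GX\leq D(G)$ for every $G\in\sigma$;
\item[(c)] there is a simply connected countable complex $L$ such that $\cC$ consists of all $X\in\cK$ with $L\in{\rm AE}(X)$.
\end{itemize}
In {\rm(b)} one can take $D(G)=\sup\{\dim_GX\colon X\in\cC\}$.
\end{thm}

\begin{proof}
(a) $\Longrightarrow$ (b). Define $D$ by the last formula. Let $Y\in\cK$ satisfy $\dim_GY\leq D(G)$ for all $G\in\sigma$, and put $m=\max\{\dim Y,1\}$. For a given $G$ choose $Z\in\cC$ containing $I^2$ with $\dim_GZ\geq\dim_GY$. Define a function on $\sigma$ by
\[
H\mapsto
\begin{cases}
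\min\{\dim_HZ,m\}, & \text{if $H$ is a torsion group},\\
\min\{\dim_HZ,m+1\}, & \text{if $H$ is torsion free}.
\end{cases}
\]
It inherits the inequalities of Theorem \ref{T:real}, so it is realized by a compactum $Z_G$ with $\dim Z_G\leq m+1$. We have $\dim_GZ_G\geq\dim_GY$, and $Z_G\in\cC$ by Theorem \ref{T:comp}. The one-point compactification of the disjoint sum of all $Z_G$ is finite-dimensional and hence belongs to $\cC$. Its cohomological dimensions are at least those of $Y$. By Theorem \ref{T:comp} again, $Y\in\cC$.

(b) $\Longrightarrow$ (c). Let $L$ be the weak product of countable Eilenberg--MacLane complexes $K(G,D(G))$, taken over all $G$ with $D(G)<\infty$. Each factor is a retract of $L$, and each compact subset of $L$ lies in a finite subproduct. So $L\in{\rm AE}(X)$ if and only if $\dim_GX\leq D(G)$ for all $G$.

(c) $\Longrightarrow$ (a). Properties (S1) and (S2) are standard facts of extension theory (see \cite{chi}). The class is $G_\delta$ by a known argument (cf.\ \cite{dobr}). Take countably many compact polyhedra $F\subseteq I^n$ which include a neighbourhood base of every closed set. For each of them take one map $\varphi\colon F\to L$ from each of the countably many homotopy classes. The compacta $K\subseteq I^n$ for which $\varphi|(F\cap K)$ extends over $K$ form an open subset of $\exp I^n$. The intersection of these open sets consists of the compacta with $L\in{\rm AE}(K)$.
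\end{proof}

Measurability is automatic when there is a universal space.

\begin{cor}
Let $U$ be a Polish space containing $I^2$. If the class of finite-dimensional compacta embeddable in $U$ satisfies {\rm(S2)}, then it is defined by upper bounds on cohomological dimensions.
\end{cor}

\begin{proof}
A compactum $K\subseteq I^n$ embeds in $U$ if and only if it is the projection of a compact subset of $I^n\times U$ on which both projections are injective. This is an analytic condition.
\end{proof}

\section{Axiomatic characterizations}\label{S:axiom}

Let $d$ be a dimension function. By (D1) it is monotone on closed subspaces. For each $t\geq d(I^2)$, the compacta with $d\leq t$, together with the empty space, form a Borel dimension class containing $I^2$. Theorem \ref{T:class} therefore gives the following principle.
\begin{itemize}
\item[$(*)$] Let $t\geq d(I^2)$. If for each $G\in\sigma$ there is a $Z\in\cK$ with $d(Z)\leq t$ and $\dim_GZ\geq\dim_GX$, then $d(X)\leq t$.
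\end{itemize}

\begin{thm}\label{T:general}
For every dimension function $d$ there are nondecreasing real-valued functions $\psi_G$, $G\in\sigma$, such that
\[
\max\{d(X),d(I^2)\}=\sup_{G\in\sigma}\psi_G(\dim_GX).
\]
\end{thm}

\begin{proof}
Put $\psi_G(k)=\inf\{d(Z)\colon Z\supseteq I^2,\ \dim_GZ\geq k\}$. Taking for $Z$ the disjoint sum of $X$ and $I^2$ shows that the right side is at most the left. If $t$ exceeds the right side, then $t\geq d(I^2)$, and $d(X)\leq t$ by $(*)$.
\end{proof}

\begin{thm}\label{T:dimL}
The following conditions are equivalent for a function $d\colon\cK\to\{0,1,2,\dots\}$ with $d(\emptyset)=d(I^2)=0$:
\begin{itemize}
\item[(a)] $d=\dim_L$ for some countable complex $L$;
\item[(b)] $d$ is a dimension function satisfying the axioms of Poincar\'e and Hurewicz.
\end{itemize}
\end{thm}

\begin{proof}
(a) $\Longrightarrow$ (b). Since $L\in{\rm AE}(I^2)$, the complex $L$ is simply connected. Axioms (D1) and (D2) follow from Theorem \ref{T:class}, applied to the complexes $\Sigma^kL$. The other two follow from Theorem \ref{T:chi}.

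(b) $\Longrightarrow$ (a). By Theorem \ref{T:class} there is a simply connected countable complex $L$ such that $d(X)=0$ exactly when $L\in{\rm AE}(X)$. Now apply Theorem \ref{T:chi}.
\end{proof}

\begin{thm}\label{T:stable}
The dimension functions with $d(\mathrm{pt})=0$ and $d(X\times I)=d(X)+1$ are exactly the functions
\[
d(X)=\sup_{G\in\sigma}(\dim_GX-c_G),
\]
where $c_G\in[0,\infty]$ and $\inf_Gc_G=0$.
\end{thm}

\begin{proof}
Each $\dim_G$ satisfies (D1) and (D2) and grows by one under multiplication by $I$. So the displayed functions have the required properties.

Conversely, let $d$ be given. Note that $d(I^k)=k$. Put
\[
c_G=\sup_Z\,(\dim_GZ-d(Z))\in[0,\infty],\qquad s(X)=\sup_G\,(\dim_GX-c_G),
\]
where $Z$ runs over the nonempty members of $\cK$. Then $s\leq d$. Suppose that $s(X)<d(X)$. After multiplying $X$ by $I^3$ we can find $t$ with $\max\{s(X),2\}<t<d(X)$.

Fix $G$ and put $k=\dim_GX$. Since $k-t<c_G$, there is a $Z$ with $\dim_GZ-d(Z)>k-t$. Multiplying $Z$ by a cube, we may assume that $r=\dim_GZ-k\geq1$. Then $d(Z)-r<t$. The inequalities of Theorem \ref{T:real} are preserved by adding constants and by taking maxima. So there is a $Z'\in\cK$ with
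\[
\dim_HZ'=\max\{\dim_HZ-r,1\}\qquad\text{for all }H\in\sigma .
\]
The product $Z'\times I^r$ has the same cohomological dimensions as the disjoint sum of $Z$ and $I^{r+1}$. By $(*)$ we get $d(Z')+r\leq\max\{d(Z),r+1\}$. Thus $d(Z')\leq t$, while $\dim_GZ'\geq k$.

As $G$ was arbitrary, $(*)$ gives $d(X)\leq t$, a contradiction. Hence $d=s$. Evaluating at a point shows that $\inf_Gc_G=0$.
\end{proof}

\begin{thm}\label{T:log}
The dimension functions with $d(I)=1$ and $d(X\times Y)=d(X)+d(Y)$ are exactly $\dim_{\QQ}$ and the functions $\dim_{\Z/p}$.
\end{thm}

\begin{proof}
The listed functions have these properties. Conversely, such a function $d$ vanishes on a point and so has the form given in Theorem \ref{T:stable}. Define
\[
e_{\QQ}=\dim_{\QQ},\qquad e_{\Z/p}=e_{\Z/p^\infty}=\dim_{\Z/p},\qquad e_{\Z_{(p)}}=\max\{\dim_{\QQ},\dim_{\Z/p}\}.
\]
By Theorem \ref{T:real} and the product formula over fields, $|\dim_GX^k-k\,e_G(X)|\leq1$ for all $G\in\sigma$ and all $k\geq1$. Therefore
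\[
d(X)=\lim_{k\to\infty}\frac{d(X^k)}{k}=\lim_{k\to\infty}\,\sup_G\Big(e_G(X)-\frac{c_G}{k}\Big)=\sup\{e_G(X)\colon c_G<\infty\}.
\]
So $d=\sup_{F\in\mathcal F}\dim_F$ for a nonempty set $\mathcal F$ of prime fields.

Suppose that $\mathcal F$ contains distinct fields $F_1$ and $F_2$. By Theorem \ref{T:real} there are $X_1,X_2\in\cK$ with $\dim_{F_i}X_i=2$ and $\dim_FX_i=1$ for every prime field $F\neq F_i$. Then $d(X_1\times X_2)=3$, whereas $d(X_1)+d(X_2)=4$. Hence $\mathcal F$ consists of one field.
\end{proof}

\section{Appendix: Sharpness of the hypotheses}\label{S:app}

\begin{exa}
{\em A Borel dimension class containing the segment need not be defined by cohomological dimensions.} Let $L$ be a finite acyclic complex which is not simply connected. The spaces $X\in\cK$ with $L\in{\rm AE}(X)$ form a $G_\delta$ dimension class, as in the proof of Theorem \ref{T:class}. It contains $I$ but not $I^2$.

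Since $\Sigma L$ is contractible, $\dim_LI^3\leq1$. By \cite[Theorem 4.1]{chi} there is a partition $C$ between two opposite faces of $I^3$ with $L\in{\rm AE}(C)$. As $C$ separates the open cube, Alexander duality gives $\dim_GC\geq2=\dim_GI^2$ for every $G\in\sigma$. So Theorem \ref{T:comp} fails for this class.
\end{exa}

\begin{exa}
{\em Analyticity cannot be replaced by Brouwer's axiom.} For a class, that axiom says that a compactum admitting $\varepsilon$-maps onto members of the class for all $\varepsilon>0$ is itself a member. Fix $n\geq3$. Let $\cC$ consist of the compacta $X$ with $\dim X\leq n$ such that $\Hom(H^n(X,A),\Z)=0$ for every closed $A\subseteq X$.

Property (S1) holds because, in degree $n$, restriction to a closed subspace is onto. To check (S2), let $X$ be a countable union of sets $X_i\in\cC$. Then $\dim X\leq n$, so $U\mapsto\Hom(H^n_c(U),\Z)$ is a sheaf on $X$. Suppose that it has a nonzero section $\xi$ over some open set, with support $F$. By Baire's theorem there is a smaller open set $V$ with $\emptyset\neq V\cap F\subseteq X_i$ for some $i$. Then $\xi|V$ is nonzero and factors through $H^n_c(V\cap X_i)$, which contradicts $X_i\in\cC$.

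Brouwer's axiom holds as well. It holds for the condition $\dim\leq n$, and any given element of $H^n(X,A)$ comes from $H^n(f(X),f(A))$ for every $\varepsilon$-map $f$ with $\varepsilon$ small enough.

Clearly $I^2\in\cC$ and $I^n\notin\cC$. For $p=2,3$, Theorem \ref{T:real} gives an $n$-dimensional compactum $Y_p$ with $\dim_{\Z/p}Y_p=\dim_{\Z/p^\infty}Y_p=n-1$ and $\dim_GY_p=n$ for all other $G\in\sigma$. The groups $H^n(Y_p,A)$ are $p$-divisible, so $Y_p\in\cC$. Thus the disjoint sum of $Y_2$ and $Y_3$ belongs to $\cC$, although it has the same cohomological dimensions as $I^n$.
\end{exa}

\end{document}
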